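\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}

\title{Planar arcs of higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=17pt

\begin{abstract}
Let $q$ be a power of the prime $p$. By a bound of Barlotti, a subset of $\PG(2,q)$ with at most $r$ points on each line has at most $(r-1)q+r$ points. We prove that if $r\geqslant 5$ and $p\geqslant 120r$ then it has fewer than $(r-1)q+r-q/(60r)$ points. If $q=p$ and $5\leqslant r\leqslant (p+1)/2$, we prove that it has fewer than $(r-\frac{11}{9}+\frac1r)p+r-1$ points.

For fixed $r\geqslant 5$ coprime to $q$, the best published bound was $(r-1)q+1$, and it was not known whether the coefficient of $q$ could be lowered. The proof of the first bound adapts an idea of Ball and Lavrauw for ordinary arcs: the tangent functions at the points of the set are restrictions of a single global object of low degree.
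\end{abstract}

\maketitle

\section{Introduction.}

Throughout, $q$ is a power of a prime $p$, and $\PG(2,q)$ is the projective plane over the field $\F_q$.

An {\em arc of degree $r$} is a set of points of $\PG(2,q)$ which meets every line in at most $r$ points. Its largest possible size is denoted by $m_r(2,q)$. Arcs of degree two are the usual planar arcs. Those of higher degree correspond to three-dimensional linear codes and, on taking complements, to multiple blocking sets. See \cite{BH2005} for a survey.

By considering the lines through one of its points, Barlotti \cite{Barlotti1956} showed that an arc of degree $r$ has size
$$
(r-1)q+r-t
$$
for some $t\geqslant 0$. If $r$ and $q$ are powers of two then $t=0$ occurs, and if $r=2$ then a conic gives $t=1$ in every plane. It is natural to ask whether Barlotti's bound is asymptotically correct in other cases. That is, if $r$ is fixed and coprime to $q$, can $t$ be $o(q)$? We show that it cannot when $r\geqslant 5$ and the characteristic is large compared with $r$.

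\begin{theorem} \label{mainthm}
If $r\geqslant 5$ and $q$ is a power of a prime $p\geqslant 120r$ then
$$
m_r(2,q)<(r-1)q+r-\frac{q}{60r}.
$$
\end{theorem}

The method comes from the case $r=2$. There one attaches to each point of the arc the product of its $t$ tangents, and Segre's lemma of tangents \cite{Segre1967} compares these products at different points. Ball and Lavrauw \cite{BL2018} scaled them so that the lemma becomes a linear condition. They then proved, by interpolation, that the products are specialisations of one polynomial of low degree. From this polynomial they obtained curves of low degree containing the arc, and Bezout's theorem bounds its size.

We follow the same plan. For arcs of degree $r$, a linear lemma of tangents is satisfied by the logarithmic derivatives of the tangent functions (Lemma~\ref{tangents}). We interpolate these by one rational differential form of low degree (Theorem~\ref{form}). Its denominator vanishes at every line which has fewer than $r$ points of the arc, and there are too many such lines. The new difficulty is in the interpolation, since a direct count gives far more conditions than unknowns. We overcome it by interpolating $p$-th powers instead.

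The constants in Theorem~\ref{mainthm} have not been optimised. Our proofs do not cover $r=3$, $r=4$, or planes of non-prime order and characteristic less than $120r$.

In Section~\ref{sec:bounds} we compare Theorem~\ref{mainthm} with earlier bounds and apply it to codes. In Section~\ref{sec:prime} we obtain a better constant in planes of prime order. The remaining sections lead to the proof of Theorem~\ref{mainthm}.

\section{The largest arcs of degree $r$.} \label{sec:bounds}

For $q$ even and $r$ dividing $q$, Denniston \cite{Denniston1969} constructed arcs with $t=0$. For $q$ odd and $1<r<q$, Ball, Blokhuis and Mazzocca \cite{BBM1997} proved that there are none. When $r$ is a power of $p$, Sz\H{o}nyi \cite{Szonyi1999} and Weiner \cite{Weiner2004} used algebraic curves to show that arcs with very small $t$ extend to arcs with $t=0$.

For $r$ not dividing $q$, Lunelli and Sce \cite{LS1964} conjectured that $m_r(2,q)\leqslant (r-1)q+1$. Hill and Mason \cite{HM1981} showed that this fails in general.

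Blokhuis \cite{Blokhuis1994} proved the conjectured bound for arcs which miss some line, when $r$ is coprime to $q$. It follows that the bound holds whenever $r$ is coprime to $q$ and $q$ is large compared with $r$, see \cite{BH2005}.

For $q=p$, Ball \cite{Ball1996} proved the conjectured bound for all $r\leqslant (p+1)/2$.

The bound $(r-1)q+1$ says that $t\geqslant r-1$. For fixed $r\geqslant 5$ coprime to $q$, we know of no published lower bound on $t$ which grows with $q$; see \cite{AZ2025} for a recent account. Under its hypotheses, Theorem~\ref{mainthm} improves on $(r-1)q+1$ as soon as $q\geqslant 60r(r-1)$.

Any linear code of length $n$, dimension $k\geqslant 2$ and minimum distance $n-k+1-s$ satisfies $n\leqslant (s+1)(q+1)+k-2$. Theorem~\ref{mainthm} lowers the coefficient of $q$ here too.

\begin{corollary}
Let $k\geqslant 3$, $s\geqslant 3$ and $p\geqslant 120(s+2)$. A linear code over $\F_q$ of length $n$, dimension $k$ and minimum distance $n-k+1-s$ satisfies
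$$
n<(s+1)(q+1)+k-2-\frac{q}{60(s+2)}.
$$
\end{corollary}

\begin{proof}
Put $r=s+2$ and shorten the code at $k-3$ independent coordinates. The columns of a generator matrix of the shortened code are $n-k+3$ vectors of $\F_q^3$, at most $r$ of which lie in any two-dimensional subspace. If some one-dimensional subspace contains $w\geqslant 2$ of them then
$$
n-k+3\leqslant w+(q+1)(r-w)\leqslant (r-2)q+r,
$$
which is stronger than the claim. Otherwise they form an arc of degree $r$, and Theorem~\ref{mainthm} applies.
\end{proof}

For the rest of the article, $A$ is an arc of degree $r$ and size $(r-1)q+r-t$. We work in the dual plane, where $A$ becomes a set $\mathcal L$ of lines, at most $r$ of which pass through any point. The {\em deficiency} of a point $P$ is
$$
\delta(P)=r-|\{\ell\in\mathcal L \ | \ P\in\ell\}|.
$$

\begin{lemma} \label{sums}
The sum of $\delta$ over a line is $t$ if the line is in $\mathcal L$, and $q+t$ otherwise. Its sum over the plane is $(q+1)(q+t)-rq$.
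\end{lemma}

\begin{proof}
The three sums are $r(q+1)-(|A|+q)$, $\ r(q+1)-|A|$ and $r(q^2+q+1)-|A|(q+1)$.
\end{proof}

\section{Planes of prime order.} \label{sec:prime}

When $q=p$ there is a shorter argument, which gives a saving that does not decay with $r$. It does not work in general planes, see Example~\ref{herm}.

\begin{theorem} \label{primethm}
If $p$ is prime and $5\leqslant r\leqslant (p+1)/2$ then
$$
m_r(2,p)<(r-1)p+r-1-\Big(\frac29-\frac1r\Big)p.
$$
\end{theorem}

This improves on the bound of \cite{Ball1996} whenever $(\frac29-\frac1r)p\geqslant r-2$. For large $p$, this holds for $r$ from $5$ up to about $\frac29p$.

Fix a vector representing each point of the plane. We say that a non-empty set $\Sigma$ of points is {\em $m$-dependent} if there are non-zero scalars $c_P$ such that
$$
\sum_{P\in\Sigma}c_PF(P)=0
$$
for every form $F$ of degree $m$. The next lemma is a version of a result of Ellia and Peskine \cite{EP1990}. We include a proof valid in every characteristic.

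\begin{lemma} \label{cb}
Let $\Sigma$ be $m$-dependent, and let $s$ be the least degree of a non-zero form vanishing on $\Sigma$. If $2s\leqslant m$ then $|\Sigma|\geqslant s(m+3-s)$. If $2s>m$ and $m$ is even then $|\Sigma|\geqslant (m+2)(m+4)/4$.
\end{lemma}

\begin{proof}
Let $H(j)$ be the dimension of the space of functions on $\Sigma$ given by forms of degree $j$. The spaces for $j$ and $m-j$ are orthogonal under the non-degenerate pairing $\sum c_PF(P)G(P)$. Hence
\begin{equation} \label{hilb}
H(j)+H(m-j)\leqslant |\Sigma|.
\end{equation}
If $2s>m$ and $m$ is even then $H(m/2)=\binom{m/2+2}{2}$, which gives the second claim.

Suppose that $2s\leqslant m$, and let $j$ be $\lfloor m/2\rfloor$ or $\lceil m/2\rceil$. Let $\phi$ be the greatest common divisor of the forms of degree $j$ which vanish on $\Sigma$. Its degree $s'$ is at most $s$. We claim that $\phi$ vanishes on $\Sigma$. This is clear if $s'=j$.

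If $s'<j$ then, over the algebraic closure, the points of $\Sigma$ at which $\phi\neq 0$ lie on two curves of degree $j-s'$ with no common component. The intersection of two such curves imposes independent conditions on forms of any degree at least $2(j-s')-2$, and in particular of degree $m-s'$. But $\sum c_P\phi(P)G(P)=0$ for all $G$ of degree $m-s'$. So there are no such points, and the claim follows.

Thus $s'=s$, and the forms of degree $j$ which vanish on $\Sigma$ are exactly the multiples of $\phi$. Therefore
$$
H(j)=\binom{j+2}{2}-\binom{j-s+2}{2}=\tfrac12s(2j+3-s),
$$
and (\ref{hilb}) gives the first claim.
\end{proof}

We also use the following bound of St\"ohr and Voloch \cite{SV1986}. An absolutely irreducible plane curve over $\F_p$ of degree $e$, where $1<e<p$, has at most $\frac12e(e+p-1)$ rational points. The same bound holds for a curve which is irreducible over $\F_p$ but not absolutely irreducible, since such a curve has at most $e^2$ rational points by Bezout's theorem.

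\begin{lemma} \label{lines}
Let $p\geqslant 7$. A $(p-1)$-dependent subset $\Sigma$ of $\PG(2,p)$ with fewer than $(p+5)(2p+1)/9$ points is covered by at most $(p-1)/2$ lines.
\end{lemma}

\begin{proof}
Let $\phi$ be a non-zero form of least degree $s$ vanishing on $\Sigma$. Since
$$
(p+5)(2p+1)/9\leqslant (p+1)(p+3)/4,
$$
Lemma~\ref{cb} gives $2s\leqslant p-1$ and $s(p+2-s)\leqslant |\Sigma|$. Hence $s<(p+5)/3$.

Suppose that $\phi=\gamma\phi'$, where $\gamma$ is irreducible over $\F_p$ of degree $e\geqslant 2$. Let $\Sigma'$ be the set of points of $\Sigma$ at which $\phi'\neq 0$. By the minimality of $s$, this set is non-empty, and the least degree of a non-zero form vanishing on it is $e$. The scalars $c_P\phi'(P)$ show that $\Sigma'$ is $(p-1-s+e)$-dependent, and $p-1-s+e\geqslant 2e$. By Lemma~\ref{cb} and the St\"ohr-Voloch bound,
$$
e(p+2-s)\leqslant |\Sigma'|\leqslant \tfrac12e(e+p-1)\leqslant \tfrac12e(s+p-1).
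$$
This gives $3s\geqslant p+5$, a contradiction. So $\phi$ is a product of linear forms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{primethm}]
Let $\Sigma$ be the set of points of non-zero deficiency, which is non-empty by Lemma~\ref{sums}. Identify each line with a linear form. Then
$$
\delta(P)=r-\sum_{\ell\in\mathcal L}(1-\ell(P)^{p-1})
$$
in $\F_p$, and this is non-zero on $\Sigma$ because $r<p$. A polynomial of degree less than $3(p-1)$ sums to zero over $\F_p^3$. Hence $\sum\delta(P)F(P)=0$ for all forms $F$ of degree $p-1$, and $\Sigma$ is $(p-1)$-dependent.

If $s$ lines cover $\Sigma$ then Lemma~\ref{sums} gives
$$
s(p+t)\geqslant (p+1)(p+t)-rp,
$$
so $s\geqslant p+1-r>(p-1)/2$. By Lemma~\ref{lines}, $|\Sigma|\geqslant (p+5)(2p+1)/9$.

On the other hand, each line of $\mathcal L$ has at least $p+1-t$ points of deficiency zero, and each such point is on $r$ of these lines. Therefore
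\begin{align*}
|\Sigma|&\leqslant p^2+p+1-\frac{|A|(p+1-t)}{r}\\
&=(p+1)t-p+\frac{(p+t)(p+1-t)}{r}\leqslant (p+1)\Big(t+\frac pr\Big)-p.
\end{align*}
Comparing the two bounds gives $t+p/r>\frac29p+1$.
\end{proof}

\section{The tangent functions.}

We return to general $q$, and assume from now on that $r<p$.

Choose a line not in $\mathcal L$ as the line at infinity, and let $x,y$ be affine coordinates. Identify each line of $\mathcal L$ with a polynomial of degree one. Put
$$
X=x^q-x,\qquad Y=y^q-y,\qquad E=r-\sum_{\ell\in\mathcal L}(1-\ell^{q-1}).
$$
The polynomial $E$ has degree at most $q-1$, and takes the value $\delta(P)$ at each point $P$ of $\F_q^2$.

A line $\ell\in\mathcal L$ which is not horizontal can be written as $\ell=x-m_\ell y-c_\ell$, and we use $y$ as a coordinate on it. Write $\delta_\ell(b)=\delta(m_\ell b+c_\ell,b)$. The {\em tangent function} of $\ell$ is
$$
f_\ell(y)=\prod_{b\in\F_q}(y-b)^{\delta_\ell(b)}.
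$$
By Lemma~\ref{sums}, it has degree at most $t$. For $r=2$ this is, in affine dual coordinates, the product of the tangents used in \cite{BL2018}.

We avoid a choice of scaling by passing to the logarithmic derivative
$$
\frac{f_\ell'}{f_\ell}=\sum_{b\in\F_q}\frac{\delta_\ell(b)}{y-b}=\frac{h_\ell}{g_\ell},
\qquad\text{where}\quad g_\ell=\prod_{\delta_\ell(b)\neq 0}(y-b).
$$
The polynomials $g_\ell$ and $h_\ell$ have degree at most $t$. They have no common zero, since $r<p$.

The second part of the following lemma is our lemma of tangents.

\begin{lemma} \label{tangents}
\begin{enumerate}
\item[(i)] For every non-horizontal $\ell\in\mathcal L$,
$$
X\equiv m_\ell Y\quad\text{and}\quad g_\ell E\equiv -h_\ell Y \pmod{\ell}.
$$
\item[(ii)] If $P=(a,b)\in\F_q^2$ has deficiency zero then there are $u,v\in\F_q$ such that
$$
\frac{f_\ell'(b)}{f_\ell(b)}=m_\ell u+v
$$
for every non-horizontal $\ell\in\mathcal L$ through $P$.
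\end{enumerate}
\end{lemma}

\begin{proof}
The first congruence holds because $m_\ell,c_\ell\in\F_q$. The restriction of $E$ to $\ell$ has degree at most $q-1$ and takes the value $\delta_\ell(b)$ at $y=b$. Hence
$$
E(m_\ell y+c_\ell,y)=\sum_{b\in\F_q}\delta_\ell(b)\big(1-(y-b)^{q-1}\big)=-Y\frac{f_\ell'}{f_\ell},
$$
which is the second congruence.

For (ii), differentiate this identity at $y=b$, where $Y=0$, $Y'=-1$ and $f_\ell\neq 0$. The claim follows, with $u$ and $v$ the partial derivatives of $E$ at $P$.
\end{proof}

\section{A tangent form for the arc.}

Part (ii) of Lemma~\ref{tangents} says that the forms $df_\ell/f_\ell$ agree, at each point of deficiency zero, with a single form $u\,dx+v\,dy$. We now show that they agree globally with one rational form of low degree.

We need a local lemma, which is a Wronskian argument of the kind used to prove the Mason-Stothers theorem.

\begin{lemma} \label{wronskian}
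Let $j\geqslant 2$ and $k\geqslant 1$, and let $m_1,\ldots,m_j\in\F_q$ be distinct. Let $U,V$ be forms in $x,y$ of degree $e<p$, not both zero. If $(x-m_iy)^k$ divides $m_i^pU+V$ for all $i$ then
$$
e\geqslant k+\tfrac12(j-2)(k-1).
$$
\end{lemma}

\begin{proof}
Set $y=1$. The polynomial
$$
W=U'V-UV'=U'(m_i^pU+V)-U(m_i^pU+V)'
$$
is divisible by $(x-m_i)^{k-1}$ for each $i$. If $W\neq 0$ then $2e-2\geqslant\deg W\geqslant j(k-1)$, as required.

If $W=0$ then, since $e<p$, the forms $U$ and $V$ are scalar multiples of one non-zero form $F$. The elements $m_i^p$ are distinct, so $m_i^pU+V$ is a non-zero multiple of $F$ for at least $j-1$ values of $i$. Hence $e\geqslant (j-1)k$, which is stronger than the claim.
\end{proof}

The use of $p$-th powers in the next proof is in the spirit of Stepanov's method \cite{Stepanov1969}. The statement is akin to the rank bounds for Sylvester-Gallai configurations in characteristic zero \cite{DSW2014}.

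\begin{theorem} \label{form}
Suppose that $5\leqslant r\leqslant p/120$, and that $d$ is an integer with
$$
\max\{50t,\ 100q/p\}\leqslant d\leqslant q/r.
$$
Then there are polynomials $\alpha,\beta,\phi\in\F_q[x,y]$ of degree at most $d$, with $\phi\neq 0$, such that
\begin{equation} \label{syz}
\alpha X+\beta Y+\phi E=0.
\end{equation}
In particular, the form $(\alpha\,dx+\beta\,dy)/\phi$ restricts to $df_\ell/f_\ell$ on every non-horizontal line $\ell\in\mathcal L$ which does not divide $\phi$.
\end{theorem}

\begin{proof}
The last statement follows from (\ref{syz}) and Lemma~\ref{tangents}(i).

The hypotheses give $t\leqslant q/250$ and $r\leqslant q/120$. At most $r$ lines of $\mathcal L$ are horizontal, so we can choose a set $\mathcal L'\subseteq\mathcal L$ of exactly $4q-t$ non-horizontal lines. For $P\in\F_q^2$, let $j_P$ be the number of lines of $\mathcal L'$ through $P$. A line $\ell\in\mathcal L'$ meets at least $4q-t-r$ other lines of $\mathcal L'$ in affine points, and it has $q$ affine points. Hence
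\begin{equation} \label{kappa}
\sum_{P\in\ell,\ j_P\geqslant 3}(j_P-2)\geqslant \kappa,\qquad\text{where}\quad\kappa=3q-t-r\geqslant 2.98q.
\end{equation}

Put $M=pd$ and $L=M+pt+1$. Then
\begin{equation} \label{sizes}
M\geqslant 100q,\qquad L\leqslant 1.02(M+1),\qquad \frac{\kappa p}{2r}\geqslant 1.49M\geqslant L.
\end{equation}
For a triple $\psi=(\psi_1,\psi_2,\psi_3)$ of polynomials of degree at most $M$, and for $\ell\in\mathcal L'$, define
$$
\Theta_\ell=g_\ell^{\,p}\,(m_\ell^p\psi_1+\psi_2)-h_\ell^{\,p}\,\psi_3.
$$
This polynomial in $x$ and $y$ has degree less than $L$ and depends linearly on $\psi$. Let $\Psi_k$ be the space of triples for which $\ell^k$ divides $\Theta_\ell$ for all $\ell\in\mathcal L'$. We shall prove that $\Psi_{(p+1)/2}\neq\{0\}$.

Fix $k$ with $1\leqslant k\leqslant (p-1)/2$, a triple $\psi\in\Psi_k$, and a point $P=(a,b)$ with $j_P\geqslant 3$. Let $\mathfrak m$ be the ideal $(x-a,y-b)$. We claim that there are polynomials $U,V$ and non-zero scalars $\lambda_\ell$ such that
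\begin{equation} \label{local}
\Theta_\ell\equiv\lambda_\ell\,(m_\ell^pU+V)\pmod{\mathfrak m^p}
\end{equation}
for every $\ell\in\mathcal L'$ through $P$. Indeed, modulo $\mathfrak m^p$ we may replace $g_\ell^{\,p}$ and $h_\ell^{\,p}$ by their values at $b$. If $\delta(P)=0$ then $g_\ell(b)\neq 0$, and by Lemma~\ref{tangents}(ii) we can take
$$
\lambda_\ell=g_\ell(b)^p,\qquad U=\psi_1-u^p\psi_3,\qquad V=\psi_2-v^p\psi_3.
$$
If $\delta(P)\neq 0$ then $g_\ell(b)=0$ and $h_\ell(b)\neq 0$, and we can take $\lambda_\ell=-h_\ell(b)^p$, $U=0$ and $V=\psi_3$.

Let $e$ be the smaller of the orders of vanishing of $U$ and $V$ at $P$. If $e<p$ then, by (\ref{local}), the homogeneous parts of $U$ and $V$ of degree $e$ at $P$ satisfy the hypothesis of Lemma~\ref{wronskian}, with $j=j_P$. So in all cases $\Theta_\ell/\ell^k$ vanishes at $P$ to order at least
$$
\min\Big\{\tfrac12(j_P-2)(k-1),\ p-k\Big\}\geqslant (j_P-2)\min\Big\{\frac{k-1}{2},\ \frac{p}{2r}\Big\}.
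$$
Here we have used $p-k\geqslant p/2$ and $j_P\leqslant r$.

Now fix $\ell\in\mathcal L'$, and consider the linear map on $\Psi_k$ which sends $\psi$ to the restriction of $\Theta_\ell/\ell^k$ to $\ell$. Its image consists of polynomials in $y$ of degree less than $L$. By the last paragraph and (\ref{kappa}), they are all divisible by one fixed polynomial of degree at least $\kappa\min\{(k-1)/2,\ p/(2r)\}$. By (\ref{sizes}), the rank of the map is therefore at most
$$
\max\{0,\ L-\tfrac12\kappa(k-1)\}.
$$
For $k=0$ the corresponding map has rank at most $L$. The space $\Psi_{k+1}$ is the common kernel of these maps, as $\ell$ runs through $\mathcal L'$. Summing over $k$ and $\ell$, the codimension of $\Psi_{(p+1)/2}$ in $\Psi_0$ is at most
\begin{align*}
4q\Big(2L+\sum_{i\geqslant 1}\max\{0,\ L-\tfrac12\kappa i\}\Big)
&\leqslant 8qL+\frac{4q}{\kappa}L^2\\
&\leqslant (0.09+1.40)(M+1)^2.
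\end{align*}
This is less than $\dim\Psi_0=\frac32(M+1)(M+2)$. Hence $\Psi_{(p+1)/2}$ contains a non-zero triple $\psi$.

For this triple, put
$$
G=\psi_1X^p+\psi_2Y^p+\psi_3E^p.
$$
Raising the congruences of Lemma~\ref{tangents}(i) to the $p$-th power gives
$$
g_\ell^{\,p}\,G\equiv Y^p\,\Theta_\ell\pmod{\ell^p}.
$$
Since $g_\ell$ is coprime to $\ell$, the polynomial $G$ is divisible by $\ell^{(p+1)/2}$ for each of the more than $3q$ lines of $\mathcal L'$. But $\deg G\leqslant p(q+d)<\frac32pq$, so $G=0$.

Finally, write
$$
\psi_n=\sum_{0\leqslant i,j<p}x^iy^j\psi_{nij}^{\,p}\qquad (n=1,2,3),
$$
where the polynomials $\psi_{nij}$ have degree at most $M/p=d$. The monomials $x^iy^j$ in this sum are linearly independent over the ring of $p$-th powers. So $G=0$ implies that
$$
\psi_{1ij}X+\psi_{2ij}Y+\psi_{3ij}E=0
$$
for all $i,j$. Choose $i,j$ for which the three coefficients are not all zero, and call them $\alpha,\beta,\phi$. Since $X$ and $Y$ are coprime of degree $q>d$, we have $\phi\neq 0$.
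\end{proof}

\section{Some examples.}

\begin{example}
Let $q$ be even and let $r$ divide $q$. The arcs of Denniston \cite{Denniston1969} have $t=0$, so Theorem~\ref{mainthm} needs some hypothesis on the characteristic. For these arcs every deficiency is $0$ or $r$, and $E$ is the zero polynomial.
\end{example}

\begin{example}
A conic has $r=2$ and $t=1$, so some lower bound on $r$ is needed too. The proof of Theorem~\ref{form} uses $r\geqslant 5$ to obtain enough lines. With $n$ lines, the leading term in the number of conditions is $M^2n/(n-q)$, against $\frac32M^2$ unknowns. This requires $n>3q$, and an arc of degree four falls just short.
\end{example}

\begin{example}
The $\frac12p(p-1)$ internal points of a conic in $\PG(2,p)$, $p$ odd, form an arc of degree $r=(p+1)/2$ with $t=(p+1)/2$. So the constant $\frac29$ in Theorem~\ref{primethm} cannot be replaced by any constant greater than $\frac12$.
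\end{example}

\begin{example} \label{herm}
Let $q$ be a square and let $H=Z_1^{\sqrt q+1}+Z_2^{\sqrt q+1}+Z_3^{\sqrt q+1}$. The indicator function of the Hermitian curve $H=0$ is $1-H^{\sqrt q-1}$, which has degree $q-1$. Hence its $q\sqrt q+1$ points form a $(q-1)$-dependent set. No line contains more than $\sqrt q+1$ of them, so at least $q-\sqrt q+1$ lines are needed to cover them. Thus Lemma~\ref{lines} fails in planes of large square order, and this is why Theorem~\ref{mainthm} needs the tangent functions.
\end{example}

\section{Proof of Theorem~\ref{mainthm}.}

Let $r\geqslant 5$ and $p\geqslant 120r$, and suppose that $A$ is an arc of degree $r$ with $t\leqslant q/(60r)$. Put
$$
d=\Big\lceil\frac{5q}{6r}\Big\rceil.
$$
Both $50t$ and $100q/p$ are at most $5q/(6r)$, and $d\leqslant q/r$ because $q\geqslant 6r$. So Theorem~\ref{form} gives a non-zero polynomial $\phi$ of degree at most $d$ satisfying (\ref{syz}).

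At a point $P$ of $\F_q^2$ both $X$ and $Y$ vanish, so $\phi(P)\delta(P)=0$ in $\F_q$. Since $0\leqslant\delta(P)\leqslant r<p$, the curve $\phi=0$ contains every affine point of non-zero deficiency. It has at most $dq$ points in $\F_q^2$, so the sum of $\delta$ over $\F_q^2$ is at most $rdq$.

By Lemma~\ref{sums}, this sum is
$$
(q+1)(q+t)-rq-(q+t)=q(q+t-r).
$$
Therefore
$$
q-r\leqslant rd<\tfrac56q+r,
$$
and so $q<12r$. This contradicts $p\geqslant 120r$, and the theorem follows. \qed

\end{document}
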